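# The minimal cost of retaining quantum coherence in energy fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The end-point-measurement scheme assigns probabilities to the energy changes of a quantum system without erasing its initial coherence. It carries an extra uncertainty that persists for incoherent states and violates the Jarzynski equality at order one. We determine how far this uncertainty can be reduced using $N$ copies of an unknown $d$-dimensional state and one run of an unknown dynamics. We construct a protocol with exactly the undisturbed initial and final energy distributions. On incoherent states it reproduces two-point-measurement statistics within $3d^2/(N+d^2)$, and we prove this optimal up to a universal constant for nondegenerate Hamiltonians. In the resulting fluctuation relation, the term unrelated to coherence falls to order $1/N$, which is also optimal.

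---

The energy exchanged by a small system fluctuates from run to run, and fluctuation theorems constrain its statistics. For quantum systems these statistics are usually defined by the two-point measurement (TPM) scheme [1]. Its first measurement removes the coherence between energy levels, so even its mean energy change can differ from that of the unobserved process.

Gherardini, Belenchia, Paternostro and Trombettoni [2] proposed the end-point-measurement (EPM) scheme to avoid this. The initial energy is sampled on one preparation and the final energy on another, and the apparatus need not be adapted to the state or the dynamics. The two energies are then independent, even for a thermal state to which nothing is done. Their Jarzynski-like relation therefore contains a classical-uncertainty term alongside the coherence term. Later work on entropy production and other quantum resources keeps the same product distribution [3,4].

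Other approaches make different concessions. Quasiprobabilities give up positivity [5]. The Bayesian networks of Micadei, Landi and Lutz require the eigenbasis of the state [6]. The two-copy measurement of Refs. [7,8] and the work-operator measurement developed in Ref. [9] require the dynamics to be known. Some concession is necessary: for no fixed number of copies can a state-independent measurement give the exact mean and the exact TPM limit for all processes [7]. Related obstructions hold for the Jarzynski equality [10]. These no-go theorems do not determine the size of the unavoidable error.

In this paper we find that size, in both the number of copies and the dimension, for schemes that know neither the state nor the dynamics and run the dynamics once. We construct a protocol that attains it and derive the corresponding fluctuation relation.

**Energy labels without disturbance.–** A system of dimension $d\ge2$ starts in a state $\rho$ and evolves under a completely positive trace-preserving map $\Phi$. The initial and final Hamiltonians are $H_{\rm i}=\sum_\ell E_{\rm i}^\ell\Pi_\ell$ and $H_{\rm f}=\sum_kE_{\rm f}^k\Pi_{\rm f}^k$. We write $g_\ell={\rm Tr}\,\Pi_\ell$ and $p_\ell={\rm Tr}(\rho\Pi_\ell)$, and call $\rho$ *incoherent* if it commutes with $H_{\rm i}$.

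An *$N$-copy scheme* is a quantum instrument $\{\mathcal I_\ell\}$, depending only on $H_{\rm i}$, that turns $\rho^{\otimes N}$ into a label $\ell$ and one system $\mathcal S$. This system undergoes $\Phi$ and a final energy measurement. The value $\Delta E=E_{\rm f}^k-E_{\rm i}^\ell$ is recorded with probability

$$p^{\ell,k}={\rm Tr}\big(\Pi_{\rm f}^k\,\Phi[\sigma_\ell]\big),\qquad \sigma_\ell=\mathcal I_\ell[\rho^{\otimes N}].\tag{1}$$

We ask for two properties, for every $\rho$.

**Property (i)** The state entering the dynamics is undisturbed: $\sum_\ell\sigma_\ell=\rho$.

**Property (ii)** The label has the correct distribution: ${\rm Tr}\,\sigma_\ell=p_\ell$.

Together they give $\langle\Delta E\rangle={\rm Tr}(H_{\rm f}\Phi[\rho])-{\rm Tr}(H_{\rm i}\rho)$. Conversely, this identity for $\Phi={\rm id}$ and all $H_{\rm f}$ forces (i). The EPM scheme is the two-copy scheme $\sigma_\ell=p_\ell\rho$, and it has both properties. The TPM scheme has $\sigma_\ell=\Pi_\ell\rho\Pi_\ell$ and violates (i).

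For an incoherent state, we quantify the extra uncertainty by the probability that the label differs from the energy of $\mathcal S$:

$$\varepsilon(\rho)=1-\sum_\ell{\rm Tr}(\Pi_\ell\sigma_\ell).\tag{2}$$

For the trivial process ($\Phi={\rm id}$, $H_{\rm f}=H_{\rm i}$), the total variation distance ${\rm TV}$ from the TPM statistics is at least $\varepsilon$. The EPM scheme has $\varepsilon=1-\sum_\ell p_\ell^2$.

**Assisted protocol and its energy-change distribution.–** Set aside two spare copies and let $n=N-2\ge1$. Fix an eigenbasis $\{|a\rangle\}$ of $H_{\rm i}$, a $d$-dimensional register $\mathcal R$, and the vector $|\Gamma\rangle=\sum_a|aa\rangle$. With $j$ running over the $n$ copies, define

$$T_{ab}=\sum_j|a\rangle\langle b|_j,\qquad T=\sum_{a,b}|a\rangle\langle b|_{\mathcal R}\otimes T_{ab}=\sum_j|\Gamma\rangle\langle\Gamma|_{\mathcal Rj}\ge0,$$

and let $\hat n_\ell=\sum_j(\Pi_\ell)_j$ count the copies in level $\ell$. The protocol uses the isometry

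$$V|\psi\rangle=\sqrt{T/n}\;\big(|\Gamma\rangle_{\mathcal{SR}}\otimes|\psi\rangle\big).\tag{3}$$

Its *main branch* has three steps.

1. Apply $V$ and measure $\{\Pi_\ell\}$ on $\mathcal R$, obtaining $\ell$.
2. Measure $\hat n_\ell$, obtaining $x$. Keep the label with probability $\kappa_\ell(x-1)$, where $\kappa_\ell(y)=y/(y+dg_\ell)$ for $y\ge0$ and $\kappa_\ell(-1)=0$. Otherwise replace it by the result of an energy measurement on a spare copy.
3. Send $\mathcal S$ into the dynamics.

Let $G_\ell$ be the effect, on the $n$ input copies, of obtaining and keeping $\ell$, and let $G_\varnothing=\mathbb 1-\sum_\ell G_\ell$. The appendix proves

$$G_\ell\le\hat n_\ell/n,\qquad G_\varnothing\le\delta\equiv d(d+1)/n.\tag{4}$$

Consequently the operators

$$M_\ell=\delta^{-1}\big[(\hat n_\ell/n-G_\ell)\otimes\mathbb 1+(\delta-G_\varnothing)\otimes\Pi_\ell\big]\tag{5}$$

are positive and sum to the identity on $n+1$ copies. The *balancing branch* obtains its label by measuring $\{M_\ell\}$ and sends the remaining copy into the dynamics. The protocol runs the main branch with probability $1/(1+\delta)$ and the balancing branch otherwise.

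**Theorem 1.** *Let $\gamma=d^2/(N+d^2)$. The protocol has properties (i) and (ii) exactly. For every $\Phi$, $H_{\rm f}$ and incoherent $\rho$,*

$${\rm TV}(p,p_{\rm TPM})\le\varepsilon(\rho)\le3\gamma.\tag{6}$$

*For every $\Phi$, $H_{\rm f}$ and arbitrary $\rho$, we have ${\rm TV}(p,p_\infty)\le\sqrt\gamma+3\gamma$, where*

$$p_\infty^{\ell,k}={\rm Tr}\big(\Pi_{\rm f}^k\,\Phi[\sqrt\rho\,\Pi_\ell\sqrt\rho\,]\big).\tag{7}$$

*For fixed full-rank $\rho$, this distance is $O(1/N)$.*

Equation (7) equals the EPM distribution for pure states and the TPM distribution for incoherent ones. It is continuous in $\rho$, including at degeneracies, where the eigenbasis used in Ref. [6] is ambiguous.

Several ingredients are known. The ensemble $\sqrt\rho\,\Pi_\ell\sqrt\rho$ arises from measuring one half of a purification [11]. Step 1 is a square-root measurement [12], built on the operator that governs port-based teleportation [13]. Random purification and tomography already yield approximate purifications from $O(d^2)$ copies [14]. The new elements are that (i) and (ii) hold together exactly, for every state and at finite $N$, and that the error is optimal.

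**Optimality of the residual uncertainty.–** The lower bounds use only property (i). They therefore apply to every scheme that always gives the correct mean energy change.

**Theorem 2.** *Consider $N$-copy schemes with property (i).*

*(a) If a sum of eigenprojectors of $H_{\rm i}$ has rank $g$, with $0<g<d$, and $\xi=g(d-g)$, then*

$$\varepsilon(\mathbb 1/d)\ge\frac{\xi^2}{d^2(N-1+\xi)}.\tag{8}$$

*(b) If $H_{\rm i}$ is nondegenerate and $\rho$ is incoherent and full rank, every sequence of schemes obeys*

$$\liminf_{N\to\infty}N\varepsilon(\rho)\ge K(\rho)\equiv\sum_{\ell<m}\frac{p_\ell p_m}{p_\ell^2+p_m^2}.\tag{9}$$

*One sequence of schemes with property (i) achieves $N\varepsilon(\rho)\to K(\rho)$ for all such $\rho$.*

For nondegenerate $H_{\rm i}$, the choice $g=\lfloor d/2\rfloor$ gives $\xi\ge2d^2/9$. Theorems 1 and 2 then yield our central result. For all $d\ge2$ and $N\ge3$,

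$$\frac1{21}\,\frac{d^2}{N+d^2}\;\le\;\inf_{\text{schemes with (i), (ii)}}\ \sup_{\substack{\rho\text{ incoherent}\\ \Phi,\,H_{\rm f}}}{\rm TV}(p,p_{\rm TPM})\;\le\;3\,\frac{d^2}{N+d^2}.\tag{10}$$

A small worst-case error $\varepsilon$ thus requires, and is achieved with, of order $d^2/\varepsilon$ copies.

Knowing the dynamics cannot improve the worst-case rate in $N$. For each $N$ there is a qubit rotation for which every $N$-copy measurement with exact marginals differs from TPM by at least $1/(12N)$, even if tailored to that rotation (see the appendix). This makes the no-go theorem of Ref. [7] quantitative for such measurements.

**Characteristic function and fluctuation relation.–** By Theorem 1, the characteristic function $\mathcal G(u)=\langle e^{iu\Delta E}\rangle$ converges to

$$\mathcal G_\infty(u)={\rm Tr}\big(e^{iuH_{\rm f}}\,\Phi[\sqrt\rho\,e^{-iuH_{\rm i}}\sqrt\rho\,]\big).$$

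Let $\rho^{\rm th}_{\rm i(f)}=e^{-\beta H_{\rm i(f)}}/Z_{\rm i(f)}$ with $\beta>0$, and let $\Delta F=-\beta^{-1}\ln(Z_{\rm f}/Z_{\rm i})$. Take $\rho=\rho_{\rm i}^{\rm th}+\chi$, where $\Pi_\ell\chi\Pi_\ell=0$ for all $\ell$. For unital $\Phi$, Ref. [2] obtained

$$\langle e^{-\beta(\Delta E-\Delta F)}\rangle_{\rm EPM}=d\,{\rm Tr}(\rho_{\rm f}^{\rm th}\Phi[\rho_{\rm i}^{\rm th}])+d\,{\rm Tr}(\rho_{\rm f}^{\rm th}\Phi[\chi]).\tag{11}$$

The first term generally differs from unity although it involves no coherence.

**Theorem 3.** *Let $C=\sqrt\rho\,(\rho_{\rm i}^{\rm th})^{-1}\sqrt\rho-\mathbb 1$, and let $\tau$ be the smallest eigenvalue of $\rho_{\rm i}^{\rm th}$. For unital $\Phi$, the protocol satisfies*

$$\langle e^{-\beta(\Delta E-\Delta F)}\rangle=1+{\rm Tr}(\rho_{\rm f}^{\rm th}\Phi[C])+\Xi_N,\tag{12}$$

*with $|\Xi_N|\le(\sqrt\gamma+3\gamma)/\tau$, and $\Xi_N=O(1/N)$ for fixed full-rank $\rho$. If $\chi=0$, then $C=0$ and $|\Xi_N|\le3\gamma/\tau$. For nonunital $\Phi$, replace $1$ by ${\rm Tr}(\rho_{\rm f}^{\rm th}\Phi[\mathbb 1])$.*

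*Conversely, let $H_{\rm i}$ be nondegenerate with smallest gap $\omega$. For the trivial process and $\chi=0$, every sequence of schemes with (i) and (ii) obeys*

$$\liminf_{N\to\infty}N\big(\langle e^{-\beta\Delta E}\rangle-1\big)\ge(e^{-\beta\omega}-1+\beta\omega)\,K(\rho_{\rm i}^{\rm th})>0.\tag{13}$$

The operator $C$ is traceless and vanishes only when $\chi=0$. Any deviation from the Jarzynski equality that survives at large $N$ in Eq. (12) is therefore due to initial coherence.

**Analytical example.–** Consider a qubit with $H_{\rm f}=H_{\rm i}$, thermal populations $p_0,p_1$, and real coherence $c=\langle0|\rho|1\rangle$. Let the evolution be a unitary with $U^\dagger\sigma_zU=\cos\theta\,\sigma_z+\sin\theta\,\sigma_x$. Put $z=p_0-p_1$ and $s=\sqrt{p_0p_1-c^2}$. Equation (11) gives

$$1+z^2\cos\theta+2zc\sin\theta.$$

For $c=\theta=0$, this approaches $2$ at low temperature.

Using $\sqrt\rho=(\rho+s)/\sqrt{1+2s}$, Eq. (12) gives instead

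$$1+\frac{zc\,[\,zc\cos\theta+(2p_0p_1+s)\sin\theta\,]}{p_0p_1(1+2s)}+\Xi_N.$$

Up to $\Xi_N$, this equals unity at $c=0$ and the EPM value for pure states ($s=0$). It remains sensitive to coherence at first order.

**Conclusions.–** The classical uncertainty of the EPM scheme can be made arbitrarily small while retaining positive probabilities, exact marginals, and independence from the state and the dynamics. Its optimal worst-case size is of order $d^2/(N+d^2)$.

Our protocol needs collective operations on the copies, and we have not analyzed their gate complexity. The constant $K$ is sharp under property (i) alone. The sharp constant when (ii) is also imposed remains open.

## Appendix

Blocks of an operator are denoted $X_{ab}=\langle a|X|b\rangle_{\mathcal R}$. Brackets around operators denote expectations in the state of the input copies. We repeatedly use Hölder's inequality for a nonnegative variable and a positive measure:

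$$\Big(\int\sqrt x\Big)^2\ge\Big(\int x\Big)^3\Big/\int x^2.\tag{S1}$$

### Properties of the isometry

Let $S=\sqrt T$, so that $V=n^{-1/2}\sum_{b,c}|b\rangle_{\mathcal S}|c\rangle_{\mathcal R}\otimes S_{cb}$. Then

$$V^\dagger\,|a\rangle\langle b|_{\mathcal S}\,V=\frac1n\sum_cS_{ac}S_{cb}=\frac{T_{ab}}n.\tag{S2}$$

Thus $V$ is an isometry, and the reduced state of $\mathcal S$ is exactly $\rho$. For every unitary $U$, $T$ commutes with $\bar U\otimes U^{\otimes n}$, whence

$$VU^{\otimes n}=(U\otimes\bar U\otimes U^{\otimes n})V.\tag{S3}$$

Taking $U$ diagonal shows that $S_{cb}$ changes occupation numbers in the same way as $T_{cb}$.

**Lemma 1.** *For each $c$, $\sum_bS_{bc}S_{cb}\le T_{cc}+d$.*

*Proof.* We use the ternary relation of the $\mathfrak{gl}_d$ Yangian [15], which we derive here. Take two registers $1,2$ of type $\mathcal R$, with swap $W$. The relation $[T_{ab},T_{ce}]=\delta_{bc}T_{ae}-\delta_{ae}T_{cb}$ reads $[T_1,T_2]=(T_1-T_2)W$. Expanding both sides then verifies

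$$(u-v+W)(T_1-u)(T_2-v)=(T_2-v)(T_1-u)(u-v+W).$$

With $R(u)=(T-u)^{-1}$, this becomes

$$R_1(u)R_2(v)(u-v+W)=(u-v+W)R_2(v)R_1(u).$$

Define $X\star Y={\rm Tr}_1(X_1Y_2W)$. Its blocks are $(X\star Y)_{ce}=\sum_bX_{be}Y_{cb}$, whereas ${\rm Tr}_1(Y_2X_1W)=YX$. Multiply the resolvent identity on the right by $W$ and trace out register 1:

$$(u-v)\big[R(u)\star R(v)-R(v)R(u)\big]=r(v)R(u)-r(u)R(v),$$

where $r(u)=\sum_aR_{aa}(u)$.

Write the spectral decomposition $T=\sum_xxP_x$, and set $w_y=\sum_a(P_y)_{aa}$. The $w_y$ are positive and sum to $d$. They commute with every $U^{\otimes n}$, hence with every $T_{ab}$ and every $P_x$. For $f(x)=(x-u)^{-1}$ and $h(x)=(x-v)^{-1}$ with $u\ne v$, the last identity is

$$f(T)\star h(T)-h(T)f(T)=\sum_{x\ne y}\frac{[f(y)-f(x)][h(y)-h(x)]}{y-x}\,w_yP_x.$$

Both sides are bilinear in $f,h$, and resolvents span all functions on the finite spectrum. We may therefore take $f=h=\sqrt{\cdot}$:

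$$S\star S-T=\sum_{x\ne y}\frac{\sqrt y-\sqrt x}{\sqrt y+\sqrt x}\,w_yP_x\le d.$$

The $(c,c)$ block is the claim. ∎

**Lemma 2.** *Let $\varrho_{\mathcal{SR}}$ be the state of $\mathcal{SR}$ after $V$, and let $|\sqrt\rho\rangle=(\sqrt\rho\otimes\mathbb 1)|\Gamma\rangle$. Then*

$$\langle\sqrt\rho|\varrho_{\mathcal{SR}}|\sqrt\rho\rangle\ge\frac n{n+d^2-1}.$$

*For fixed full-rank $\rho$, $\varrho_{\mathcal{SR}}=|\sqrt\rho\rangle\langle\sqrt\rho|+O(1/n)$.*

*Proof.* By (S3), we may take $\rho$ diagonal, with eigenvalues $r_a$. In the state $|a\rangle\langle a|\otimes\rho^{\otimes n}$, the first two moments of $T$ are $\mu_a=nr_a$ and $\mu_a(\mu_a+d-r_a)$. By (S1) and concavity,

$$\frac{\mu_a}{\sqrt{\mu_a+d-r_a}}\le\langle S_{aa}\rangle\le\sqrt{\mu_a}.\tag{S4}$$

Jensen's inequality now gives

$$\frac1n\sum_a\sqrt{\mu_a}\langle S_{aa}\rangle\ge\sum_{r_a>0}r_a\Big(1+\frac{d-r_a}{nr_a}\Big)^{-1/2}\ge\Big(1+\frac{d^2-1}n\Big)^{-1/2}.\tag{S5}$$

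The fidelity equals $\langle(n^{-1}\sum_a\sqrt{\mu_a}S_{aa})^2\rangle$, which is at least the square of the left side of (S5).

For the second claim, write $S_{cb}=\delta_{cb}\sqrt{\mu_b}+\Theta_{cb}$. By (S5),

$$\sum_{b,c}\langle\Theta_{cb}^\dagger\Theta_{cb}\rangle=2n-2\sum_a\sqrt{\mu_a}\langle S_{aa}\rangle\le d^2-1.$$

Moreover, $\langle\Theta_{cb}\rangle=0$ for $c\ne b$, and $|\langle\Theta_{aa}\rangle|\le d/(2\sqrt{\mu_a})$ by (S4). Expanding the matrix elements $\langle S_{c'b'}^\dagger S_{cb}\rangle/n$ of $\varrho_{\mathcal{SR}}$ proves the claim. ∎

### Exact marginals and recovery of the TPM statistics

This section proves Eq. (4) and Theorem 1. Write $c\in\ell$ when $|c\rangle$ belongs to level $\ell$, and define

$$A_\ell=\sum_{c\in\ell,\,b\in\ell}S_{bc}S_{cb},\qquad B_\ell=\sum_{c\in\ell,\,b\notin\ell}S_{bc}S_{cb}.$$

These operators are positive and commute with $\hat n_\ell$. With $h_\ell=dg_\ell$, Eq. (S2) and Lemma 1 give

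$$\sum_\ell(A_\ell+B_\ell)=n,\qquad A_\ell\le\hat n_\ell,\qquad A_\ell+B_\ell\le\hat n_\ell+h_\ell.$$

For $c\in\ell$, the operator $S_{cb}$ preserves $\hat n_\ell$ if $b\in\ell$ and raises it by one otherwise. Since $\kappa_\ell$ is nondecreasing,

$$nG_\ell=\kappa_\ell(\hat n_\ell-1)A_\ell+\kappa_\ell(\hat n_\ell)B_\ell\le\kappa_\ell(\hat n_\ell)(\hat n_\ell+h_\ell)=\hat n_\ell.$$

For integers $x\ge0$, one has $[1-\kappa_\ell(x-1)](x+h_\ell)\le h_\ell+1$. Hence

$$nG_\varnothing\le\sum_\ell[1-\kappa_\ell(\hat n_\ell-1)](A_\ell+B_\ell)\le\sum_\ell(h_\ell+1)\le d^2+d.$$

This proves Eq. (4).

*Marginals.* Each branch outputs $\rho$ after summing over labels, so (i) holds. The probability of label $\ell$ is

$$\frac{\langle G_\ell\rangle+\langle G_\varnothing\rangle p_\ell}{1+\delta}+\frac{p_\ell-\langle G_\ell\rangle+(\delta-\langle G_\varnothing\rangle)p_\ell}{1+\delta}=p_\ell,$$

which is (ii).

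*Incoherent states.* By (S3), the whole protocol is covariant under unitaries commuting with $H_{\rm i}$, so we may take $\rho$ diagonal. Consider a basis string with $T_{aa}=x$ and the register in $|a\rangle$. The first two moments of $T$ are $x$ and $x(x+d-1)$. By (S1), the expectation of $S_{aa}^2$ is at least $x^2/(x+d-1)\ge x-(d-1)$. Therefore

$$\sum_\ell\langle A_\ell\rangle\ge\sum_a\langle S_{aa}^2\rangle\ge n-d(d-1).$$

Now count only main-branch runs in which the label is kept and agrees with the energy of $\mathcal S$. Using $A_\ell\le\hat n_\ell$ and $[1-\kappa_\ell(x-1)]x\le h_\ell$,

$$1-\varepsilon\ge\frac{\sum_\ell\langle\kappa_\ell(\hat n_\ell-1)A_\ell\rangle}{n(1+\delta)}\ge\frac{n-d(d-1)-d^2}{n+d^2+d}.$$

Thus $\varepsilon\le3d^2/(n+d^2+d)\le3\gamma$.

Covariance also makes each $\sigma_\ell$ commute with every $\Pi_m$. By (i),

$$\sigma_\ell-\Pi_\ell\rho\Pi_\ell=\sum_{m\ne\ell}\big(\Pi_m\sigma_\ell\Pi_m-\Pi_\ell\sigma_m\Pi_\ell\big).$$

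The trace norms of these operators sum to at most $2\varepsilon$. Contractivity under $\Phi$ and the final measurement gives Eq. (6).

*General states.* Measuring $\{\Pi_\ell\}$ on the register of $|\sqrt\rho\rangle$ prepares the ensemble $\sqrt\rho\,\Pi_\ell\sqrt\rho$. The protocol balances or replaces its label with probability at most $2\delta/(1+\delta)\le3\gamma$. Lemma 2 therefore gives

$${\rm TV}(p,p_\infty)\le\sqrt{\frac{d^2-1}{N+d^2-3}}+3\gamma.$$

The square root is at most $\sqrt\gamma$ when $N\ge2d^2$. For smaller $N$ the stated bound exceeds one. The $O(1/N)$ claim follows from the second part of Lemma 2. ∎

### Lower bounds on the uncertainty

From here on, $T$ is built from all $N$ copies. Randomly permuting the inputs of a scheme leaves each $\sigma_\ell$ unchanged, so we assume this is done. Complete positivity gives

$$J^\ell\equiv N\sum_{a,b}|a\rangle\langle b|\otimes\mathcal I_\ell^\dagger[|a\rangle\langle b|]\ge0.$$

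The states $\rho^{\otimes N}$ span the permutation-invariant operators. Property (i) is therefore equivalent to

$$\sum_\ell J^\ell=T.\tag{S6}$$

*Proof of Theorem 2(a).* Let $P$ be the rank-$g$ projector and $Q=\mathbb 1-P$, both acting on $\mathcal R$. Put $Z=PTQ$ and ${\rm tr}=d^{-N}{\rm Tr}$. For input $\mathbb 1/d$, let $\pi_{PQ}$ be the probability that the label lies in $P$ and the energy of $\mathcal S$ lies in $Q$, and similarly for the other pairs.

Every $J\ge0$ satisfies ${\rm tr}|PJQ|\le\sqrt{{\rm tr}(PJP)\,{\rm tr}(QJQ)}$. Splitting (S6) into labels in $P$ and labels in $Q$ gives

$$\frac{{\rm tr}|Z|}N\le\sqrt{\pi_{PP}\pi_{PQ}}+\sqrt{\pi_{QQ}\pi_{QP}}\le\sqrt\varepsilon.$$

We have ${\rm tr}\,ZZ^\dagger=N\xi/d$. The fourth moment is the sum of $\langle T_{ab}T_{ba'}T_{a'b'}T_{b'a}\rangle$ over $a,a'$ in $P$ and $b,b'$ in $Q$. Each single-copy factor is traceless, so a contributing copy must occur at least twice. There are three cases:

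- All four factors on one copy contribute $N\xi^2/d$.
- The two noncrossing pairings contribute $N(N-1)[g(d-g)^2+g^2(d-g)]/d^2=N(N-1)\xi/d$.
- The crossing pairing vanishes, because $b\ne a'$.

Thus ${\rm tr}(ZZ^\dagger)^2=N\xi(\xi+N-1)/d$. Applying (S1) to $ZZ^\dagger$ gives $({\rm tr}|Z|)^2\ge(N\xi/d)^2/(\xi+N-1)$, which proves Eq. (8). ∎

*Proof of the bound in Theorem 2(b).* It suffices to consider subsequences with $\varepsilon=O(1/N)$. Let $\pi_{\ell m}={\rm Tr}(\Pi_m\sigma_\ell)=\langle J^\ell_{mm}\rangle/N$. For $\ell\ne m$, set $J'=T-J^\ell-J^m\ge0$. Then

$$Np_m=\langle T_{m\ell}T_{\ell m}\rangle=\langle T_{m\ell}J^\ell_{\ell m}\rangle+\langle T_{m\ell}J^m_{\ell m}\rangle+\langle T_{m\ell}J'_{\ell m}\rangle.\tag{S7}$$

For any $J\ge0$, the Cauchy–Schwarz inequality gives

$$|\langle T_{m\ell}J_{\ell m}\rangle|^2\le\langle T_{m\ell}J_{\ell\ell}T_{\ell m}\rangle\langle J_{mm}\rangle.\tag{S8}$$

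For the first term of (S7), use $J^\ell_{\ell\ell}\le T_{\ell\ell}$ and $\langle T_{m\ell}T_{\ell\ell}T_{\ell m}\rangle=N(N-1)p_\ell p_m+Np_m$. Its modulus is at most $\sqrt{N^3p_\ell p_m\pi_{\ell m}}\,(1+o(1))$.

For the second term, use $\rho^{\otimes N}T_{m\ell}=(p_m/p_\ell)T_{m\ell}\rho^{\otimes N}$. The term equals $(p_m/p_\ell)\langle T_{\ell m}J^m_{m\ell}\rangle^*$, so the preceding bound applies with $\ell$ and $m$ exchanged.

For the third term, take a basis string $|\mathbf a\rangle$ with occupations $x_\ell,x_m$. The vector $T_{\ell m}T_{m\ell}|\mathbf a\rangle$ is $x_\ell|\mathbf a\rangle$ plus $x_\ell x_m$ other distinct strings. Hence

$$\|T_{\ell m}T_{m\ell}|\mathbf a\rangle\|^2=x_\ell^2+x_\ell x_m\le N^2.\tag{S9}$$

Also $0\le J'_{\ell\ell}\le N$ and $\langle J'_{\ell\ell}\rangle,\langle J'_{mm}\rangle\le N\varepsilon$. The same commutation rule and Cauchy–Schwarz yield

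$$\langle T_{m\ell}J'_{\ell\ell}T_{\ell m}\rangle=\frac{p_m}{p_\ell}\langle J'_{\ell\ell}T_{\ell m}T_{m\ell}\rangle\le\frac{p_m}{p_\ell}N^2\sqrt\varepsilon.$$

By (S8), the third term is $O(N^{3/2}\varepsilon^{3/4})=o(N)$.

Dividing (S7) by $Np_m$ gives

$$1-o(1)\le\sqrt{N\pi_{\ell m}\,p_\ell/p_m}+\sqrt{N\pi_{m\ell}\,p_m/p_\ell}.$$

By Cauchy–Schwarz, $N(\pi_{\ell m}+\pi_{m\ell})\ge p_\ell p_m/(p_\ell^2+p_m^2)-o(1)$. Summing over pairs proves Eq. (9). ∎

### Attaining the asymptotic constant

We use quadratic weights, an idea due to Holevo in the discrimination of nearly orthogonal states [16].

For each occupation vector $\nu$ of total $N-1$, consider the sector spanned by the vectors $|a\rangle\otimes|\mathbf a\rangle$ whose string has occupations $\nu+e_a$. The operator $T$ preserves each sector and vanishes on the complement of their sum. Put $t_a=\nu_a+1$ and $L_\nu=N!/\prod_a\nu_a!$. Block $a$ of the sector has dimension $L_\nu/t_a$.

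On a sector, $T=D^{1/2}(\mathbb 1+Y)D^{1/2}$, where $D=\sum_at_a|a\rangle\langle a|$, $Y_{aa}=0$, and $Y_{ab}=T_{ab}/\sqrt{t_at_b}$ for $a\ne b$. Define

$$\lambda_{ab}=\frac{t_a^2}{t_a^2+t_b^2},\qquad\Omega_{ab}=(\lambda_{ab}-\tfrac12)Y_{ab},\qquad X=e^\Omega\sqrt{\mathbb 1+Y}.$$

Since $\Omega$ is anti-Hermitian, $X^\dagger X=\mathbb 1+Y$. The positive operators

$$J^\ell=\bigoplus_\nu D^{1/2}X^\dagger|\ell\rangle\langle\ell|XD^{1/2}$$

therefore satisfy (S6) and define a state-independent scheme with property (i). Its probabilities are

$$\pi_{\ell m}=p_m\,\mathbb E_\nu\big[t_m\|X_{\ell m}\|_2^2/L_\nu\big],$$

where $\nu$ is multinomial with parameters $(N-1,p)$ and $\|\cdot\|_q$ is the Schatten norm. The bracket is at most one. Sectors with some $t_a<Np_a/2$ thus contribute an exponentially small amount.

In the remaining sectors, direct counting and (S9) give, for $\ell\ne m$,

$$\|Y_{\ell m}\|_2^2=\frac{L_\nu}{t_\ell t_m},\qquad\|Y_{\ell m}\|_4^4=O(L_\nu N^{-3}).$$

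Write $X-\mathbb 1-\Omega-Y/2$ as

$$(e^\Omega-\mathbb 1-\Omega)+(e^\Omega-\mathbb 1)(\sqrt{\mathbb 1+Y}-\mathbb 1)+(\sqrt{\mathbb 1+Y}-\mathbb 1-Y/2).$$

For $y\ge-1$, one has $|\sqrt{1+y}-1|\le|y|$ and $|\sqrt{1+y}-1-y/2|\le y^2/2$. The analogous bounds hold for $e^{iy}$. By Hölder's inequality, the 2-norm of this remainder is at most $\frac12(\|\Omega\|_4+\|Y\|_4)^2=O(L_\nu^{1/2}N^{-3/2})$. Hence

$$\|X_{\ell m}\|_2^2=\frac{\lambda_{\ell m}^2L_\nu}{t_\ell t_m}\big(1+O(N^{-1/2})\big).$$

The law of large numbers gives $N\pi_{\ell m}\to p_mp_\ell^3/(p_\ell^2+p_m^2)^2$. The sum over $\ell\ne m$ is $K(\rho)$. ∎

### Measurements adapted to the dynamics

As in Ref. [7], we use a rotation close to the identity. Let $\{M_{\ell k}\}$ be a measurement on $N$ qubits with both marginals exact for all $\rho$. We may assume it is permutation invariant. Choose $U$ so that $\Pi_0'=U^\dagger\Pi_{\rm f}^0U$ has ${\rm Tr}(\Pi_0\Pi_0')=1-\eta^2$. Subtracting the marginals gives

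$$M_{01}-M_{10}=\frac1N\sum_j(\Pi_0-\Pi_0')_j.$$

Each summand has eigenvalues $\pm\eta$. By (S1), a sum of $N$ independent random signs has mean modulus at least $\sqrt{N/3}$. For $\rho=\mathbb 1/2$, therefore,

$$p^{0,1}+p^{1,0}\ge2^{-N}\|M_{01}-M_{10}\|_1\ge\eta/\sqrt{3N}.$$

The TPM probability of this event is $\eta^2$. At $\eta=1/\sqrt{12N}$, the difference is at least $1/(12N)$. ∎

### Derivation of the fluctuation relation

The variable $e^{-\beta(\Delta E-\Delta F)}$ is the ratio of $e^{-\beta E_{\rm f}^k}/Z_{\rm f}$ to $e^{-\beta E_{\rm i}^\ell}/Z_{\rm i}$, so it lies in $[0,1/\tau]$. Its mean under Eq. (7) is ${\rm Tr}(\rho_{\rm f}^{\rm th}\Phi[\mathbb 1+C])$. Hence $|\Xi_N|\le{\rm TV}(p,p_\infty)/\tau$. Theorem 1 gives all the upper bounds, since $p_\infty=p_{\rm TPM}$ when $\chi=0$.

For the trivial process, (i) and (ii) give $\langle\Delta E\rangle=0$. Therefore

$$\langle e^{-\beta\Delta E}\rangle-1=\langle e^{-\beta\Delta E}-1+\beta\Delta E\rangle.$$

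The variable on the right is nonnegative. When $\Delta E\ne0$, which has probability $\varepsilon$, it is at least $e^{-\beta\omega}-1+\beta\omega$. Equation (9) now gives Eq. (13). ∎
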